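\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\ho}{\mathrm{h}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
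\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\trd}{trd}

\title{Upper and Lower Bounds for the Monoidal Algebraicity\\ of Chromatic Homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sp_{p,h}$ be the $\infty$-category of $E$-local spectra at a prime $p$ and a height $h$.
We prove that its homotopy $k$-category is algebraic as a symmetric monoidal category when
$p>\frac12(h+1)(h+k+1)$, which lowers a bound of Barkan by $h/2$.
In the other direction, we prove that it has no $\ZZ$-linear symmetric monoidal model at all when
$p\le\binom h2+k+2$.
The two bounds meet at height one for every $k$, and they are asymptotic to each other when $k=o(h)$.
The second rests on an obstruction to coherent actions of the Moore spectrum, which we detect in the
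cohomology of small Heisenberg-like subgroups of the Morava stabilizer group.
\end{abstract}

\tableofcontents

\section{Introduction}

Two classical phenomena limit how algebraic a chromatic localization can be.
The first is additive.
The Adams--Novikov $E_2$-term of $L_h\mathbb S_{(p)}$ lives in internal degrees divisible by $2p-2$,
and for $p>h+1$ it vanishes above filtration $h^2+h$.
So there is room for a differential only when $p$ is at most about $h^2/2$.
The second is multiplicative.
The ring $\Fp$ is commutative, while the Moore spectrum $\mathbb S/p$ is an $\mathbb A_{p-1}$-ring and not an
$\mathbb A_p$-ring, the obstruction being $\alpha_1$ \cite[Example 3.3]{Ang}.
So, at any height, the smash product sees topology once about $p$ layers of coherence are recorded.

We show that the two effects add up.
Cohomological dimension can be traded for coherence, at the rate of two degrees for one layer, and as a result
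the failure of $\mathbb S/p$ to be $\mathbb A_p$ is felt $\binom h2$ layers early at height $h$.

\subsection{Main results}

Throughout, $h\ge1$ and $k\ge1$.
We write $\Sp_{p,h}$ for the spectra which are local with respect to Morava $E$-theory, and $\Fr_{p,h}$ for Franke's
algebraic analog, defined as in \cite{Bar23} by totalizing the module categories of the formal ring spectra
$H\pi_*(E^{\otimes\bullet+1})$.
The homotopy $k$-category $\ho_k\cC$ is obtained from $\cC$ by $(k-1)$-truncating all mapping spaces.
Barkan \cite{Bar23} proved that $\ho_k\Sp_{p,h}$ and $\ho_k\Fr_{p,h}$ are symmetric monoidally equivalent when
\[
p>\tfrac12h^2+\tfrac{k+3}2h+\tfrac{k+1}2,
\]
and asked for the smallest prime at which such an equivalence exists.
Our first result lowers this bound.

\begin{thmA}\label{thmA}
Suppose that
\[
p>\tfrac12(h+1)(h+k+1)=\tfrac12h^2+\tfrac{k+2}2h+\tfrac{k+1}2 .
\]
Then there is a symmetric monoidal equivalence $\ho_k\Sp_{p,h}\simeq\ho_k\Fr_{p,h}$.
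It commutes with homology and is triangulated on $\ho_1$.
\end{thmA}

For $k=1$ this is Barkan's tensor-triangulated theorem.
For larger $k$ it follows from his connectivity estimate together with one more step of arity restriction
(Proposition~\ref{prop:arity}), a step which he predicted but left open.

The second result is the main new contribution.
It bounds the prime from below, and it does so for every possible algebraic model.

\begin{defn}
An \emph{algebraic model of level $k$} for $\Sp_{p,h}$ consists of a presentably symmetric monoidal stable
$\infty$-category $\cD$, a colimit-preserving symmetric monoidal functor $\Mod_\ZZ\to\cD$, and a symmetric monoidal
equivalence $\ho_k\cD\simeq\ho_k\Sp_{p,h}$ which is triangulated on $\ho_1$.
\end{defn}

The last condition is automatic for $k\ge2$ (Lemma~\ref{lem:exact}).
No compatibility with homology is required.
Theorem~\ref{thmA} produces such a model with $\cD=\Fr_{p,h}$.

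\begin{thmA}\label{thmB}
If $p\le\binom h2+k+2$, then $\Sp_{p,h}$ has no algebraic model of level $k$.
\end{thmA}

\begin{corA}\label{corC}
\begin{enumerate}
\item $\Sp_{p,1}$ has an algebraic model of level $k$ if and only if $p\ge k+3$.
\item $\Sp_{p,2}$ has an algebraic model of level $4$ if and only if $p\ge11$.
\item If $k=o(h)$, the least prime admitting an algebraic model of level $k$ is $(\frac12+o(1))h^2$.
\end{enumerate}
\end{corA}
\begin{proof}
For $h=1$ both bounds equal $k+2$.
For $(h,k)=(2,4)$ they are $10.5$ and $7$, and there is no prime in $(7,10.5]$.
For (3), both bounds are asymptotic to $h^2/2$, and consecutive primes have ratio tending to $1$.
\end{proof}

Patchkoria and Pstr\k{a}gowski \cite{PP} proved that $\ho_k\Sp_{p,h}\simeq\ho_k\Fr_{p,h}$ as plain categories for
$k\le2p-2-h^2-h$.
Theorem~\ref{thmB} excludes a symmetric monoidal equivalence for $k\ge p-2-\binom h2$.
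Thus when $p$ is large compared with $h^2$, about half of their range is out of reach monoidally.

We do not determine the optimal bound in general.
Our two bounds differ by $\frac12(h-1)(k+3)$, and the primes in between are left undecided.

\begin{ques}
Is there a constant $c$ such that $\Sp_{p,h}$ has an algebraic model of level $k$ whenever
$p>\frac12h^2+k+ch$?
By Theorem~\ref{thmB}, the coefficients of $h^2$ and $k$ could not be lowered.
\end{ques}

\begin{rem}[Earlier work]
Additive algebraicity was established by Bousfield \cite{Bou} at height one and conjectured in general by Franke
\cite{Fra}.
Barthel, Schlank and Stapleton \cite{BSS} proved an asymptotic version, Pstr\k{a}gowski \cite{Pst} gave an explicit
bound, and \cite{PP} reached Franke's range.
Ganter \cite{Gan} studied the smash product at height one.
The work closest to ours is \cite{Bar23}, which also excludes $p=2,3$ for $h=k=1$.
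At $p=3$ it uses the non-associativity of the Moore spectrum, and this is the starting point for
Theorem~\ref{thmB}.
The idea of obstructing realizations by letting a group act on the homology of a Moore object goes back to
Steenrod's problem and Carlsson's counterexample \cite{Car}.
The subgroups in \S\ref{sec:heis} are modelled on the Heisenberg groups of Howe's orbit method \cite{How}.
\end{rem}

\section{A setting for the two bounds}

\subsection{Overview and definitions}

We put $w=2p-2$.
Theorem~\ref{thmA} is proved in \S\ref{sec:upper} and Theorem~\ref{thmB} in \S\ref{sec:lower}.
The two proofs are independent, and the plan for the second is as follows.

Let $M$ be a finite $\Fp$-representation of the stabilizer group.
In a $\ZZ$-linear category, Galois descent turns $M$ into a module over the ring $\one/p$.
An algebraic model of level $k$ therefore gives a spectrum with Morava module $E_*/p\otimes M$, on which the Moore
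spectrum acts coherently with up to $r=k+1$ inputs.
We show that such an action forces $e_M^{\,p-1-r}$ to vanish on a fixed open subgroup.
Here $e_M$ is the degree two obstruction to lifting $M$ to $\ZZ/p^2$.
Finally we construct modules for which $e_M^s$ is nonzero on arbitrarily small open subgroups, with $s$ as large as
$\binom h2$.

\subsubsection{Homotopy $2$-categories}

\begin{lem}\label{lem:exact}
An equivalence between the homotopy $2$-categories of two stable $\infty$-categories preserves pushout squares.
In particular it is triangulated on $\ho_1$.
\end{lem}
\begin{proof}
A square with initial vertex $A$, middle vertices $B,B'$ and final vertex $C$ is a pushout if and only if
\[
\pi_0\Map(C,T)\longrightarrow\pi_0\big(\Map(B,T)\times_{\Map(A,T)}\Map(B',T)\big)
\]
is bijective for every $T$.
This map depends only on the $1$-truncated mapping spaces and on the square in $\ho_2$.
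Suspensions and distinguished triangles are defined by pushout squares.
\end{proof}

\subsubsection{Goerss--Hopkins deformations}

We use the following results from \cite[\S\S2.2, 3.1, 3.2]{Bar23}.

\begin{thm}[Barkan]\label{thm:barkan}
Let $p>h+1$.
There are presentably symmetric monoidal stable $\infty$-categories $\cE$ and $\cE^\delta$, each with a compatible
$t$-structure, a $t$-exact twist $[1]$ and a map $\tau\colon\Sigma\one[-1]\to\one$, with the following properties.
\begin{enumerate}
\item $\cE[\tau^{-1}]\simeq\Sp_{p,h}$ and $\cE^\delta[\tau^{-1}]\simeq\Fr_{p,h}$.
\item In both categories the cofibers $C\tau^m$ are commutative algebras and connective objects are $\tau$-complete.
The $C\tau$-modules form the derived category of graded $E_*E$-comodules, which have $\Ext$ dimension $d=h^2+h$ and
$\mathrm{Tor}$ dimension $h$.
\item In both categories, the connective cover $\nu$ identifies the $\infty$-operad of $\tau$-inverted objects with the
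full suboperad of connective $X$ such that $X/\tau$ is discrete.
\item Let $\cM_m^\otimes$ be the $\infty$-operad of connective $C\tau^{m+1}$-modules with discrete reduction modulo
$\tau$.
The tower $\cM_\bullet^\otimes$ converges to the $\infty$-operad in \textup{(3)}.
The obstruction to lifting an object from $\cM_m$ to $\cM_{m+1}$ lies in an $\Ext^{m+3}$ group of comodules.
\item There is an equivalence $\cM_{w-1}^\otimes(\cE)\simeq\cM_{w-1}^\otimes(\cE^\delta)$ over the category of comodules.
\end{enumerate}
\end{thm}

\subsubsection{Pairs}

A \emph{pair} $(V,Z)$ in a monoidal $\infty$-category is a nonunital associative algebra $V$ together with a left
module $Z$.
In terms of Stasheff's associahedra $K_j\cong D^{j-2}$, this is a family of maps
\[
K_j\to\Map(V^{\otimes j},V)\quad(j\ge2),\qquad K_{j+1}\to\Map(V^{\otimes j}\otimes Z,Z)\quad(j\ge1),
\]
each prescribed on the boundary by the earlier ones.
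An \emph{$r$-pair} is such a family indexed by $j\le r$.

\begin{lem}\label{lem:pairs}
If $r\le k+1$, every $r$-pair in $\ho_k\cC$ lifts to an $r$-pair in $\cC$.
\end{lem}
\begin{proof}
The cells involved have dimension at most $r-1\le k$.
For any space $X$, the fibers of $X\to\tau_{\le k-1}X$ are $(k-1)$-connected.
So the cells can be lifted one at a time.
\end{proof}

\subsubsection{Realizable representations}\label{sec:real}

Let $p$ be odd.
Take $E$ to be the Morava $E$-theory of the Honda formal group over $\mathbb F_{p^h}$.
Its automorphism group is $\mathbb G=\mathcal O_D^\times\rtimes\mathrm{Gal}$, where $D$ is the division algebra of
invariant $1/h$ over $\mathbb Q_p$.
The subgroup $\mu=\mu_{p-1}\subset\ZZ_p^\times$ is central, and we put
\[
R=E^{h\mu},\qquad G=\mathbb G/\mu .
\]
Here and in \S\ref{sec:lower}, tensor products of spectra are $K(h)$-local and the cohomology of profinite groups is
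continuous.
The ring $R_*$ is torsion free and concentrated in degrees divisible by $w$.
We recall from \cite{DH} and \cite[Theorem 5.4.4]{Rog} that the Amitsur complex $R^\bullet=R^{\otimes\bullet+1}$ has
$\pi_*R^n=\mathrm{Cont}(G^n,R_*)$.
For an open normal subgroup $U\subset G$ with quotient $Q$, the ring $A=R^{hU}$ is a $Q$-Galois extension of the
$K(h)$-local sphere, so that $A\otimes A\simeq\prod_QA$ and $R\otimes A\simeq\prod_QR$.

Let $C=1+p\ZZ_p$, a central subgroup of $G$ with topological generator $\psi=1+p$.
It acts on $R_{wi}$ through scalars congruent to $1$ modulo $p$.
Let $S\subset\mathcal O_D^\times$ be the group of elements of reduced norm one.
If $H\subset S$ is an open pro-$p$ subgroup, then $C\times H$ is an open subgroup of $G$.

\begin{defn}
A finite continuous $\Fp[G]$-module $M$ is \emph{$r$-realizable} if there are an $r$-pair $(V,Z)$ in $\Sp_{K(h)}$ and
$G$-equivariant isomorphisms of $R_*$-modules
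\[
\pi_*(R\otimes V)\cong R_*/p,\qquad \pi_*(R\otimes Z)\cong R_*/p\otimes_{\Fp}M,
\]
under which the binary operations become multiplication and scalar multiplication.
\end{defn}

\section{Obstruction theory and algebraicity}\label{sec:upper}

The next estimate is due to Barkan \cite[\S3.2]{Bar23}.
We include the proof because the exact constant matters.

\begin{lem}\label{lem:conn}
Let $p>h+1$, and let $\cC$ be $\Sp_{p,h}$ or $\Fr_{p,h}$.
Let $r\ge1$ and suppose that $w\ge h^2+rh+k$.
Then the map $\cC^\otimes\to\cM_{w-1}^\otimes$ given by $Z\mapsto\nu Z/\tau^w$ is essentially surjective, and it is an
equivalence on $(k-1)$-truncations of multi-mapping spaces of arity at most $r$.
\end{lem}
\begin{proof}
Since $w>d$, the obstruction groups of Theorem~\ref{thm:barkan}(4) vanish for $m\ge w-1$.
This gives essential surjectivity.

Let $X=\nu Z_1\otimes\cdots\otimes\nu Z_i$ with $0\le i\le r$, and let $Y=\nu Z$.
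The map on multi-mapping spaces is $\Omega^\infty$ of $\map(X,Y)\to\map(X,Y/\tau^w)$.
By completeness, its fiber is the limit of a tower with layers
\[
\Sigma^j\map_{C\tau}\big(X/\tau,\,(Y/\tau)[-j]\big),\qquad j\ge w .
\]
The complex $X/\tau$ has homology in degrees $0,\dots,(r-1)h$, and $Y/\tau$ is discrete.
So the $j$-th layer is $(j-d-(r-1)h)$-connective.
These connectivities tend to infinity, hence the fiber is $(w-h^2-rh)$-connective.
In particular it is $k$-connective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The hypothesis is equivalent to $w\ge h^2+(k+2)h+k$, and it implies $p>h+1$.
Apply Lemma~\ref{lem:conn} with $r=k+2$ to both categories, and use Theorem~\ref{thm:barkan}(5).
We obtain an equivalence between the restrictions of $(\ho_k\Sp_{p,h})^\otimes$ and $(\ho_k\Fr_{p,h})^\otimes$ to the
category $\Fin_*^{\le k+2}$ of pointed sets with at most $k+2$ non-base points.
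It lies over the category of comodules.
Both restrictions are cocartesian fibrations, so we get an equivalence of the functors on $\Fin_*^{\le k+2}$ which
classify them.
Proposition~\ref{prop:arity} extends it to a symmetric monoidal equivalence with the same underlying functor.

Since $w\ge h^2+h+2$, Lemma~\ref{lem:conn} in arity one shows that the functor on $\ho_1$ comes from an equivalence of
homotopy $2$-categories.
It is triangulated by Lemma~\ref{lem:exact}.
\end{proof}

\section{Obstruction theory and non-algebraicity}\label{sec:lower}

The prime $p$ is odd until \S\ref{sec:end}.

\subsection{Hochschild cochains}

For an algebra $V$ over a commutative ring and a bimodule $P$, let
\[
\mathsf C(V;P)=\prod_{j\ge0}\Sigma^{-j}\Hom(V^{\otimes j},P)
\]
be the Hochschild complex, with all operations derived.
Let $\mathsf C^+(V;P)$ be the subcomplex with $j\ge1$.
A subscript $\le r$ denotes the quotient in which only $j\le r$ is kept.
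We use the deformation theory of associative algebras in the following standard form; compare \cite[\S3]{Ang}.

\begin{lem}\label{lem:def}
Let $B^+\to B$ be a square-zero extension of a discrete commutative ring $B$ by a connective module $I$, formed in
$\mathbb E_\infty$-rings.
Let $(V,Z)$ be a pair of connective $B$-modules, and put
\[
\mathsf D=\fib\big(\mathsf C^+(V;V\otimes I)\longrightarrow\mathsf C(V;\Hom(Z,Z\otimes I))\big).
\]
There is a point $o\in\Omega^\infty\Sigma^3\mathsf D$, natural in all the data, whose null-homotopies are the lifts of
$(V,Z)$ to $B^+$.
The null-homotopies of its image in $\Omega^\infty\Sigma^3\mathsf D_{\le r}$ are the lifts of the underlying $r$-pair.
If $V$ is unital, the null-homotopies of its image in $\Omega^\infty\Sigma^3\mathsf C^+(V;V\otimes I)$ are the lifts of
$V$ as a unital algebra.
\end{lem}
\begin{proof}
Connective $B^+$-modules form the pullback of connective $B$-modules with themselves over connective
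$(B\oplus\Sigma I)$-modules, along the zero derivation and the classifying derivation
\cite[Theorem 16.2.0.2]{SAG}.
The functors are symmetric monoidal, so the same holds for algebras over any operad.
A lift is therefore a path between two deformations of $(V,Z)$ over the split extension $B\oplus\Sigma I$, one of
which is trivial.

Deformations over a split extension $B\oplus I'$ form a $B$-linear problem.
The cellular chains of the associahedra form the differential graded $A_\infty$-operad.
So a deformation consists of corrections, with coefficients in $I'$, to the differentials and to the higher products
$V^{\otimes j}\to V$ and $V^{\otimes j}\otimes Z\to Z$.
Because $I'$ squares to zero, the $A_\infty$-relations are linear in these corrections, and they are given by the
Hochschild differential.
The relations with at most $r$ inputs from $V$ involve only the corrections with $j\le r$.
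Taking $I'=\Sigma I$, the spaces of deformations are $\Omega^\infty\Sigma^3\mathsf D$ and
$\Omega^\infty\Sigma^3\mathsf D_{\le r}$.
Unital deformations of $V$ are computed by normalized cochains, which form a quasi-isomorphic subcomplex of
$\mathsf C^+$.
\end{proof}

We only need the algebra $\Fp$ over $\ZZ$.
Its bimodules are the modules over $\Lambda=\Fp\otimes^L_\ZZ\Fp$, and there is a cofiber sequence of bimodules
\[
\Sigma\Fp\longrightarrow\Lambda\longrightarrow\Fp\xrightarrow{\ t\ }\Sigma^2\Fp .
\]
Write $\HH^*(P)=H^*\mathsf C(\Fp;P)=\Ext^*_\Lambda(\Fp,P)$.
This is a module over $\HH^*(\Fp)=\Fp[t]$.

\begin{lem}\label{lem:div}
A class in $\HH^*(P)$ which vanishes in $H^*\mathsf C_{\le r}(\Fp;P)$ is divisible by $t^{r+1}$.
\end{lem}
\begin{proof}
Let $B_j\to\Fp$ be the $j$-skeleton of the unnormalized bar resolution, with $B_{-1}=0$.
Then $\mathsf C_{\le r}(\Fp;P)=\Hom_\Lambda(B_r,P)$.
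The extra degeneracy shows that each map $\Fp/B_{j-1}\to\Fp/B_j$ is zero on homotopy groups.
So $\Fp\to\Fp/B_r$ is a composite of $r+1$ maps which are zero on homotopy groups.

The fiber $F$ of $t^{r+1}\colon\Fp\to\Sigma^{2r+2}\Fp$ is an iterated extension of $r+1$ shifts of $\Lambda$.
By the ghost lemma, $F\to\Fp\to\Fp/B_r$ is null, so $F\to\Fp$ factors through $B_r$.
A class which vanishes on $B_r$ thus vanishes on $F$, and hence factors through $t^{r+1}$.
\end{proof}

Let $M$ be a finite continuous $\Fp$-representation of a profinite group $\Gamma$.
Tensoring $t$ over $\Fp$ with $M$ gives a class
\[
e_M\in H^2(\Gamma;\End M).
\]
It is the $k$-invariant of $\Fp\otimes_\ZZ^LM$, and it is compatible with restriction and with direct sums.
Up to sign it is the usual obstruction to lifting $M$ to a free $\ZZ/p^2$-module with an action.
That is, choose lifts $\tilde\rho(g)$ of the action matrices.
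Then $\pm e_M$ is represented by the cocycle
$\frac1p\big(\tilde\rho(g)\tilde\rho(g')\tilde\rho(gg')^{-1}-1\big)$.

\subsection{The obstruction to realizability}

Put $B^\bullet=\pi_0R^\bullet$.
The truncation $\tau_{[0,w]}R^\bullet$ is a cosimplicial square-zero extension of $B^\bullet$ by
$\Sigma^w\pi_wR^\bullet$.
For a finite continuous $\Fp[G]$-module $M$, the continuous cochains
$\underline M=\mathrm{Cont}(G^\bullet,R_0/p\otimes M)$ form an object of $\Tot\Mod_{B^\bullet}$.
It is a module over the algebra $\underline{\Fp}=\Fp\otimes_\ZZ B^\bullet$.

We apply Lemma~\ref{lem:def} to the pair $(\underline{\Fp},\underline M)$ in each cosimplicial degree, and totalize.
Since $\underline{\Fp}$ is extended from $\ZZ$, the result is expressed by the Hochschild complexes of $\Fp$ over $\ZZ$
with coefficients in the bimodules
\[
N=\Tot\big(\pi_wR^\bullet/p\big),\qquad
N_M=\Tot\Hom_{B^\bullet}\big(\underline M,\ \underline M\otimes_{B^\bullet}\pi_wR^\bullet\big).
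\]
The bimodule $N$ is symmetric, and $\mathsf C(\Fp;N_M)$ computes $\underline{\Fp}$-linear maps.
Hence
\[
\HH^*(N)=H^*(G;R_w/p)[t],\qquad \HH^*(N_M)=H^*(G;\End M\otimes R_w/p),
\]
and the action map $N\to N_M$ sends $y\,t^j$ to $y\,e_M^{\,j}$.

The obstruction to lifting the algebra $\underline{\Fp}$ to $\tau_{[0,w]}R^\bullet$ has degree $w+3=2p+1$.
We write its image in $\HH^{2p+1}(N)$ as
\[
\theta=\sum_{j\le p}\theta_j\,t^j,\qquad \theta_j\in H^{2p+1-2j}(G;R_w/p).
\]
These classes do not depend on $M$.

\begin{prop}\label{prop:criterion}
If $M$ is $r$-realizable, then $\sum_{j>r}\theta_j\,e_M^{\,j-r-1}=0$ in $H^*(G;\End M\otimes R_w/p)$.
\end{prop}
\begin{proof}
Let $(V,Z)$ be a realization.
The $R$-modules $R\otimes V$ and $R\otimes Z$ are finite sums of copies of $R/p$, since their homotopy groups are finite
sums of copies of $R_*/p$.
The connective covers of $R^n\otimes V$ and $R^n\otimes Z$ are therefore finite sums of copies of
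$(\tau_{\ge0}R^n)/p$, and they are compatible with base change along the cosimplicial operators.
Connective covers are lax monoidal, so we obtain an $r$-pair in $\Tot\Mod_{\tau_{\ge0}R^\bullet}$.

Its base change to $B^\bullet$ has underlying objects $\underline{\Fp}$ and $\underline M$.
The space of maps from a connective object to a discrete one is discrete.
So this $r$-pair is determined by its binary operations, and it is the standard one.
Its base change to $\tau_{[0,w]}R^\bullet$ is thus a lift of the standard $r$-pair.

Let $P=\fib(N\to N_M)$.
The inclusion $\mathsf C^+\subset\mathsf C$ sends the obstruction of Lemma~\ref{lem:def} to a class
$o\in\HH^{2p+1}(P)$, whose image in $\HH^*(N)$ is $\theta$.
We have just seen that $o$ vanishes in $H^*\mathsf C_{\le r}(\Fp;P)$.
By Lemma~\ref{lem:div} we may write $o=t^{r+1}\xi$.
The image $y\in\HH^*(N)$ of $\xi$ satisfies $t^{r+1}y=\theta$, so
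\[
y=\sum_{j>r}\theta_j\,t^{j-r-1}.
\]
Finally, $y$ comes from $\HH^*(P)$, so it maps to zero in $\HH^*(N_M)$.
\end{proof}

The next lemma is the form in which we need the fact that $\mathbb S/p$ is not an $\mathbb A_p$-ring.

\begin{lem}\label{lem:alpha}
The restriction of $\theta_p$ to $H^1(C;R_w/p)=\Hom(C,R_w/p)$ is nonzero.
\end{lem}
\begin{proof}
Restrict further to the discrete group $\ZZ$ generated by $\psi$.
By naturality, we get the obstruction to lifting $R_0/p$ to a $\ZZ$-equivariant $\tau_{[0,w]}R$-algebra.
The cohomology of $\ZZ$ vanishes above degree one.
So $\theta$ restricts to $\theta_p\,t^p$, and passing from $\mathsf C^+$ to $\mathsf C$ is injective in degree $2p+1$.

Suppose that $\theta_p$ restricts to zero.
Then there is an equivariant unital lift $L$.
Its only nonzero homotopy groups are $\pi_0L=R_0/p$ and $\pi_wL=R_w/p$.
The $\mathbb E_1$-ring $L'=\tau_{[0,w-1]}(L^{h\ZZ})$ therefore has two nonzero homotopy groups, namely
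\[
\pi_0L'=R_0/p,\qquad \pi_{w-1}L'=H^1(\ZZ;R_w/p)=R_w/p .
\]
The element $\alpha_1\in\pi_{w-1}\mathbb S$ is detected by the cocycle $g\mapsto(gv_1-v_1)/p$.
Since $\psi$ acts on $R_w$ by $(1+p)^{\pm(p-1)}$, the image of $\alpha_1$ in $\pi_{w-1}L'$ is a unit multiple of $v_1$.
In particular it is nonzero.

On the other hand, $L'$ is a square-zero extension of $\pi_0L'$.
The obstruction to lifting $\Fp\to\pi_0L'$ to a ring map $H\Fp\to L'$ lies in the topological Hochschild cohomology
group $\mathrm{THH}^{w+1}(\Fp;\pi_{w-1}L')$.
This group is zero, because $w+1$ is odd and $\mathrm{THH}_*(\Fp)$ is even \cite{Bok}.
So the unit of $L'$ factors through $H\Fp$ and kills $\alpha_1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:vanish}
There is an open pro-$p$ subgroup $H_0\subset S$ with the following property.
If $1\le r\le p-1$ and $M$ is an $r$-realizable module on which $C$ acts trivially, then $e_M^{\,p-1-r}$ restricts to
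zero on $H_0$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:alpha} there is a continuous linear functional $\phi\colon R_w/p\to\Fp$ such that $\phi_*\theta_p$
restricts to a generator $\zeta$ of $H^1(C;\Fp)$.
It is invariant under $C\times H_1$ for some open pro-$p$ subgroup $H_1\subset S$.
Thus we have classes
\[
\phi_*\theta_j\in H^{2p+1-2j}(C\times H_1;\Fp),\qquad H^*(C\times H_1;\Fp)=\Lambda(\zeta)\otimes H^*(H_1;\Fp).
\]
A class of positive degree in $H^*(H_1;\Fp)$ vanishes on some open subgroup.
So we can choose an open $H_0\subset H_1$ such that, on $C\times H_0$, we have $\phi_*\theta_p=\zeta$ and
$\phi_*\theta_j=0$ for $0\le j<p$.

Proposition~\ref{prop:criterion} now gives $\zeta\,e_M^{\,p-1-r}=0$ in $H^*(C\times H_0;\End M)$.
Since $C$ acts trivially on $M$, the class $e_M$ on $C\times H_0$ is inflated from $H_0$.
The claim follows from the K\"unneth formula.
\end{proof}

\subsection{Small subgroups of the stabilizer group}\label{sec:heis}

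Let $\mathfrak h$ be a Lie algebra over $\ZZ_p$ which is free of finite rank and satisfies
$[\mathfrak h,\mathfrak h]\subset p\mathfrak h$.
Then $H=\exp\mathfrak h$ is a uniform pro-$p$ group \cite[Chapter 9]{DDMS}.
By Lazard \cite[V.2.2]{Laz}, $H^*(H;\Fp)$ is the exterior algebra on $(\mathfrak h/p)^*$.
The Bockstein of $\chi\in(\mathfrak h/p)^*$ is the alternating form
\begin{equation}\label{eq:bock}
\beta\chi=\pm\chi\big(\tfrac1p[-,-]\big).
\end{equation}
This can be read off from the commutator presentation of $H$ using \cite[(3.9.13), (3.9.14)]{NSW};
see also \cite{BP}.

\begin{lem}\label{lem:group}
Let $h\ge2$ and $m=\min(2,h-1)$.
Every open subgroup of $S$ contains an open subgroup $H$ with characters $\chi_1,\dots,\chi_m\colon H\to\Fp$ which all
have the same Bockstein $c$, and such that
\[
\chi_1\cdots\chi_m\,c^{\,s}\ne0\qquad\text{whenever } s\le\tbinom h2\text{ and }s<p .
\]
\end{lem}
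\begin{proof}
The Lie algebra $\mathfrak g$ of $S$ consists of the elements of $D$ of reduced trace zero.
Let $F\subset D$ be a maximal subfield, let $\mathfrak t=F\cap\mathfrak g$, and choose $\xi\in\mathfrak t$ generating
$F$.
Define
\[
\lambda(y)=\trd(\xi y),\qquad \omega(y,y')=\lambda([y,y'])=\trd([\xi,y]\,y') .
\]
The trace form is nondegenerate on $\mathfrak g$ and on $\mathfrak t$.
So $\lambda$ is nonzero on $\mathfrak t$, and the radical of $\omega$ is $\mathfrak t$.
Hence $\omega$ has rank $2n$, where $n=\binom h2$.

Choose a basis $z_1,\dots,z_{h-1}$ of $\mathfrak t$ with $\lambda(z_1)=1$ and $\lambda(z_i)=0$ for $i\ge2$.
Complete it to a basis of $\mathfrak g$ by vectors $y_1,\dots,y_{2n}\in\ker\lambda$ which form a symplectic basis for
$\omega$ modulo $\mathfrak t$.
The $z_1$-coordinate of a vector in this basis is its value under $\lambda$.
For an integer $b$, let $\mathfrak h$ be the lattice with basis
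\[
Z_1=p^{2b-1}z_1,\qquad Z_i=p^bz_i\quad(i\ge2),\qquad Y_j=p^by_j .
\]
If $b$ is large enough, then
\[
[Y_i,Y_j]\equiv p\,\omega(y_i,y_j)\,Z_1\pmod{p^2\mathfrak h},\qquad [Z_i,\mathfrak h]\subset p^2\mathfrak h .
\]
Indeed, the $Z_1$-coordinates of the brackets are computed exactly by $\omega$, and the valuations of the other
coordinates tend to infinity with $b$.
So $H=\exp\mathfrak h$ is a uniform open subgroup of $S$, which lies in the given subgroup for large $b$.

By \eqref{eq:bock}, the class $c=\beta Z_1^*$ is a symplectic form in the $Y_j^*$, and $\beta Z_i^*=0$ for $i\ge2$.
Take $\chi_1=Z_1^*$ and, if $h\ge3$, take $\chi_2=Z_1^*+Z_2^*$.
For $s\le n$, the power $c^{\,s}$ is $s!$ times a nonzero element of the exterior algebra on the $Y_j^*$.
The claim follows.
\end{proof}

\begin{prop}\label{prop:module}
Let $0\le s\le\min\big(\binom h2,\,p-3\big)$, and let $H_0\subset S$ be an open pro-$p$ subgroup.
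There is a finite continuous $\Fp[G]$-module $M$, with trivial action of $C$, such that $e_M^{\,s}$ is nonzero on
$H_0$.
\end{prop}
\begin{proof}
For $s=0$ take $M=\Fp$.
Otherwise $h\ge2$, and we take $H\subset H_0$ and the $\chi_i$ from Lemma~\ref{lem:group}.
Write $s=a_1+\dots+a_m$ with $0\le a_i\le(p-3)/2$.
For $m=2$ this is possible because $s\le p-3$.
For $m=1$ we have $s=1$ and $p\ge5$.

Let $J_i=\Fp[x_i]/x_i^{a_i+1}$, on which $g\in H$ acts as multiplication by $(1+x_i)^{\chi_i(g)}$, and let
$J=\bigotimes_iJ_i$.
Lift the action matrices to $\ZZ/p^2$ by lifting the exponents to $\{0,\dots,p-1\}$.
Since $x_i^p=0$, we have $(1+x_i)^p=1+p\,x_iu_i$ with $u_i\equiv1$ modulo $x_i$.
The carrying cocycle of $\chi_i$ represents its Bockstein $c$.
Therefore
\[
e_J=\pm\,c\otimes\sum_ix_iu_i,\qquad
e_J^{\,s}=\pm\frac{s!}{a_1!\cdots a_m!}\;c^{\,s}\otimes\prod_ix_i^{a_i},
\]
where the polynomials are regarded as $H$-invariant endomorphisms of $J$.
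The coefficient is a unit, since $s<p$.

To detect this class, let $\gamma$ be the generator $1$ of the cyclic group $\Fp$ through which $H$ acts on $J_i$.
The operator $(\gamma-1)^{2a_i+1}$ kills $\End J_i$, and $2a_i+1\le p-1$.
So the norm $(\gamma-1)^{p-1}$ is zero on $(\End J_i)^*$.
Every element of $(\End J_i)^*$ is thus the value at $\gamma$ of a $1$-cocycle.
Choosing a functional which takes the value $1$ on $x_i^{a_i}$, we get a class
$\tilde\chi_i\in H^1(H;(\End J_i)^*)$ whose pairing with $x_i^{a_i}$ is $\chi_i$.
The pairing of $\tilde\chi_1\cdots\tilde\chi_m$ with $e_J^{\,s}$ is then a unit multiple of
$\chi_1\cdots\chi_m\,c^{\,s}$, which is nonzero.

Now let $C$ act trivially on $J$, and let $M$ be the module induced from $C\times H$ to $G$.
The central subgroup $C$ acts trivially on $M$, and $J$ is a direct summand of $M|_H$.
So $e_M^{\,s}$ is nonzero on $H$, and hence on $H_0$.
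\end{proof}

\subsection{The non-algebraicity theorem}\label{sec:end}

We use Ramzi's rigidity theorem \cite[Theorem B]{Ram}.
In an additively symmetric monoidal $\infty$-category, a commutative separable algebra in the homotopy category has an
essentially unique lift to an $\mathbb E_\infty$-algebra.
Moreover, the space of $\mathbb E_\infty$-maps out of this lift is the discrete set of algebra maps in the homotopy
category.

\begin{prop}\label{prop:transport}
Let $p$ be odd, and suppose that $\Sp_{p,h}$ has an algebraic model $\cD$ of level $k$.
Then every finite continuous $\Fp[G]$-module $M$ is $r$-realizable for all $r\le k+1$.
\end{prop}
\begin{proof}
Let $\widehat\cD$ be the Bousfield localization of $\cD$ at the object corresponding to $K(h)$.
It is again presentably symmetric monoidal and $\ZZ$-linear.
Local objects are defined in terms of $\ho_1$, and they span a full suboperad.
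So the given equivalence restricts to a symmetric monoidal equivalence
$\ho_k\widehat\cD\simeq\ho_k\Sp_{K(h)}$, which is triangulated on $\ho_1$.

Choose an open normal subgroup $U\subset G$ acting trivially on $M$, and put $Q=G/U$ and $A=R^{hU}$.
Since $A\otimes A\simeq\prod_QA$, the algebra $A$ is separable.
By Ramzi's theorem, the corresponding algebra in $\ho_1\widehat\cD$ lifts, together with its $Q$-action, to an
$\mathbb E_\infty$-algebra $A'$ in $\widehat\cD$.
The Galois map $A'\otimes A'\to\prod_QA'$ is an equivalence, since this can be checked in $\ho_1$.
Using the $\ZZ$-linear structure, define
\[
V'=\one\otimes_\ZZ\Fp,\qquad Z'=(A'\otimes_\ZZ M)_{hQ}.
\]
Then $V'$ is a unital algebra whose unit map is the cofiber of $p$, and $Z'$ is a unital $V'$-module.
The Galois equivalence gives an equivalence of $A'$-modules
\[
A'\otimes Z'\simeq\Big(\prod_QA'\otimes_\ZZ M\Big)_{hQ}\simeq A'\otimes_\ZZ M .
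\]
It carries the action of $Q$ on the factor $A'$ on the left to the diagonal action on the right.

Transport $(V',Z')$ to a pair $(V,Z)$ in $\ho_k\Sp_{K(h)}$, and lift it to an $r$-pair by Lemma~\ref{lem:pairs}.
The unit $\one\to V$ is the cofiber of $p$, so $\pi_*(R\otimes V)=R_*/p$.
Let $a=\dim M$.
The displayed equivalence provides a $Q$-equivariant homomorphism $M\to\pi_0(A\otimes Z)$.
It also provides an isomorphism $(A\otimes V)^{\oplus a}\cong A\otimes Z$ of $A$-modules in the homotopy category, which
takes the $a$ unit elements to the images of a basis of $M$.

Tensor this isomorphism with $R$, and apply the idempotent of $R\otimes A\simeq\prod_QR$ which corresponds to the map
$A\to R$.
We find that the $G$-equivariant composite
\[
M\to\pi_0(A\otimes Z)\to\pi_0(R\otimes Z)
\]
extends to an isomorphism $R_*/p\otimes M\cong\pi_*(R\otimes Z)$.
The binary operations are unital in the homotopy category, so they induce the standard ones.
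\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose that there is an algebraic model of level $k$.

First let $p=2$.
In a $\ZZ$-linear category, $2$ annihilates the cofiber of $2$ on the unit.
This fails in $\Sp_{2,h}$, because $KO_{(2)}$ is $E$-local and $\pi_2(KO/2)=\ZZ/4$.

Now let $p$ be odd, and put
\[
r=\min(k+1,\,p-1),\qquad s=p-1-r .
\]
Then $r\ge2$, so $0\le s\le p-3$.
The hypothesis $p\le\binom h2+k+2$ gives $s\le\binom h2$.
Let $H_0$ be the subgroup of Proposition~\ref{prop:vanish}.
By Proposition~\ref{prop:module} there is a module $M$, with trivial action of $C$, such that $e_M^{\,s}$ is nonzero on
$H_0$.
By Proposition~\ref{prop:transport} this module is $r$-realizable.
This contradicts Proposition~\ref{prop:vanish}.
\end{proof}

\appendix
\section{Arity restriction of monoidal equivalences}

For an operation $\alpha$ of arity $n$ in an $\infty$-operad $\mathcal O$, the \emph{partition category} of $\alpha$ is
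the $\infty$-category of its active factorizations which lie over a nontrivial partition of the $n$ inputs.
Its realization is the \emph{partition complex} of $\alpha$.
For the commutative operad this is a wedge of $(n-3)$-spheres.

We use the following case of Barkan's arity approximation theorem \cite[Theorem C]{Bar22}.
Suppose that every partition complex of $\mathcal O$ is equivalent to the one for the commutative operad in the same
arity.
Then, in any complete $(k,1)$-category, restriction to $\Fin_*^{\le k+2}$ is an equivalence from $\mathcal O$-monoids
to restricted $\mathcal O$-monoids.

Since $(k,1)$-categories form a $(k+1,1)$-category, a direct application to symmetric monoidal categories needs arity
$k+3$.
We save one arity by describing a functor through its mapping spaces, which are one level more truncated.

\begin{prop}\label{prop:arity}
Let $\mathcal A$ and $\mathcal B$ be symmetric monoidal $(k,1)$-categories, regarded as functors on $\Fin_*$.
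For every equivalence $F$ between their restrictions to $\Fin_*^{\le k+2}$, there is a symmetric monoidal equivalence
$\mathcal A\simeq\mathcal B$ with the same underlying functor.
\end{prop}
\begin{proof}
After enlarging the universe we may assume that both categories are small.
Let $\mathcal O=(\mathcal A^\op\times\mathcal B)^\otimes$.
The projection $\mathcal O\to\Fin_*$ is a cocartesian fibration.
So the functor from the partition category of an operation to the category of nontrivial partitions has a left adjoint,
given by tensoring together the inputs in each block.
The partition complexes of $\mathcal O$ are therefore those of the commutative operad.

The functor $\Map_{\mathcal B}$ is lax symmetric monoidal, so it is a
$(\mathcal B^\op\times\mathcal B)^\otimes$-monoid in the $(k,1)$-category of $(k-1)$-truncated spaces.
Pulling back its restriction along $F^\op\times\mathrm{id}$ gives a restricted $\mathcal O$-monoid with underlying
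functor $(X,Y)\mapsto\Map_{\mathcal B}(FX,Y)$.
By the theorem above, it extends to an $\mathcal O$-monoid.
This is a lax symmetric monoidal functor from $\mathcal A^\op\times\mathcal B$ to the $\infty$-category $\mathcal S$ of
spaces.

By the universal property of Day convolution \cite[\S2.2.6]{HA}, it corresponds to a lax symmetric monoidal functor
$\mathcal A^\op\to\Fun(\mathcal B,\mathcal S)$.
The values of this functor are corepresentable, and the Yoneda embedding is symmetric monoidal and fully faithful.
So we obtain a lax symmetric monoidal structure on $F^\op\colon\mathcal A^\op\to\mathcal B^\op$.
Its unit and binary structure maps depend only on the part of the monoid in arity at most two.
They are thus the ones supplied by the restricted equivalence, and they are invertible.
Hence $F^\op$ is a symmetric monoidal equivalence, and so is $F$.
\end{proof}

\end{document}
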